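\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\Ql{\overline{\Q}_\ell}
\def\Fl{\overline{\F}_\ell}
\def\Fq{\overline{\F}_q}
\def\rb{\bar\rho}
\def\Gal{\text{\rm Gal}}
\def\GL{\text{\rm GL}}
\def\sep{\text{\rm sep}}

\begin{document}

\title[Arithmetic local systems]
{Arithmetic local systems on curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the density conjecture of Esnault-Kerz when the finite base
field is replaced by a local field.
For a curve with maximally degenerate reduction, we reduce the
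arithmeticity of a class of rank two $\ell$-adic local systems to a
computation on the special fiber, where it becomes a system of
relations between Gauss sums.
We deduce that every such curve carries irreducible mod $\ell$ local
systems which lift to characteristic zero but have no arithmetic lift.
Hence the analogues of the density conjecture and of de Jong's lifting
theorem are false over every non-archimedean local field, for every
$\ell$ different from the residue characteristic.
As an application, for odd $\ell$, we obtain the same conclusion for
the complement of any four rational points in the projective line
over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntroduction}

This paper concerns the existence of arithmetic lifts of mod $\ell$
local systems on a curve.
Let $K$ be a field, $\ell$ a prime number invertible in $K$, and $X$ a
smooth geometrically connected curve over $K$.
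We put $\Pi := \pi_1(X_{K^{\sep}})$ and $G_K := \Gal(K^{\sep}/K)$.
A continuous irreducible representation
$\rho \colon \Pi \to \GL_n(\Ql)$ is called {\em arithmetic} if its
isomorphism class has finite orbit under the outer action of $G_K$ on
$\Pi$. For instance, $\rho$ is arithmetic if it extends to
$\pi_1(X_{K'})$ for a finite extension $K'/K$.

Let $\rb \colon \Pi \to \GL_n(\Fl)$ be a continuous irreducible
representation. A {\em lift} of $\rb$ is a continuous representation
over the ring of integers of a finite extension of $\Q_\ell$ in $\Ql$
whose reduction is isomorphic to $\rb$.
The set ${\mathcal S}_{\rb}$ of isomorphism classes of lifts is the set
of $\Ql$-points of the universal deformation ring of $\rb$
(\cite{Mazur}), and so it has a Zariski topology.

Now let $K$ be a non-archimedean local field, with ring of integers
$\O_K$ and residue field $\F_q$ of characteristic $p \neq \ell$.
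We say $X$ is {\em maximally degenerate} if, after a finite separable
extension of $K$, it is the complement of the marked points in the
generic fiber of a stable marked curve over $\O_K$ with the following
property: the special fiber is singular, and the normalization of each
of its geometric irreducible components is a projective line with
exactly three special points.
The simplest example is $\P^1 \setminus \{0,t,1,\infty\}$ with
$0 < |t| < 1$. There are proper examples of every genus $\geq 2$.

We prove the following result.

\begin{thm}
\label{MainTheorem}
Let $X$ be a maximally degenerate curve over a non-archimedean local
field $K$ of residue characteristic $p$, and $\ell \neq p$ a prime.
\begin{enumerate}
\item There are infinitely many irreducible representations
$\rb \colon \Pi \to \GL_2(\Fl)$ such that ${\mathcal S}_{\rb}$ is
nonempty and has no arithmetic point.
\item If $\ell$ is odd and $p$ has even order modulo $\ell$, there are
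also infinitely many irreducible representations
$\rb \colon \Pi \to \GL_2(\Fl)$ such that ${\mathcal S}_{\rb}$ is
nonempty and its arithmetic points are Zariski dense.
\end{enumerate}
\end{thm}

The first part of Theorem \ref{MainTheorem} answers the following
question, in the negative, for all non-archimedean local fields.

\begin{ques}
\label{DensityQuestion}
Given the field $K$, are the arithmetic points Zariski dense in
${\mathcal S}_{\rb}$ for every curve $X$ over $K$ and every irreducible
$\rb$?
\end{ques}

For finite $K$, Question \ref{DensityQuestion} is a case of the Weak
Conjecture of Esnault-Kerz, and they answered it affirmatively for
$\ell > 2$ (\cite{EK}, Theorem A).
Their proof builds on the work of de Jong on deformation rings of
$\pi_1(X)$, which produces arithmetic lifts (\cite{deJong}, Theorem
3.5), and on Gaitsgory's proof of de Jong's conjecture
(\cite{Gaitsgory}).
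By specialization, density also holds over a local field if $\ell>2$,
the marked curve has good reduction, and $\rb$ comes from the tame
fundamental group of the special fiber.

In the opposite direction, Landesman and Litt proved that an arithmetic
local system of rank $< \sqrt{g+1}$ on the generic curve of genus $g$ in
characteristic zero has finite monodromy (\cite{LL}).
This gives a negative answer when $K$ is the function field of the
moduli space of curves of large genus.
For related results on rank two local systems of geometric origin, see
\cite{Lam}.
The argument of \cite{LL} uses a subgroup of finite index in the mapping
class group. A degeneration over a local field supplies only one Dehn
multi-twist and a Frobenius element.
Esnault and Kerz state their conjecture in \cite{EK} over finite fields
only, and Theorem \ref{MainTheorem} does not contradict it.
As far as we know, Question \ref{DensityQuestion} had not been decided
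for any local field.

Our proof is a reduction to the special fiber, and it is the same in
equal and in mixed characteristic.
In \S \ref{SectionAdmissible}, we recall how local systems on
$X_{K^{\sep}}$ are glued from local systems on the components of the
special fiber.
In rank two, the pieces we need are hypergeometric sheaves, whose
Frobenius eigenvalues at the nodes are Jacobi sums
(Proposition \ref{PropHypergeometric}).
The glued sheaf is arithmetic exactly when the ratios of these
eigenvalues on the two sides of each node agree up to roots of unity
(Proposition \ref{PropCriterion}).
The main point is to choose $\rb$ so that this fails for all lifts at
once. We do this in \S \ref{SectionProof} by means of one Dirichlet
character of order six.
In \S \ref{SectionConsequence}, we give applications to curves over
number fields (Proposition \ref{PropNumberField}) and to deformation
rings (Proposition \ref{PropDeformationRing}).

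Note that the appearance of Jacobi sums in the Galois action on the
fundamental group of $\P^1 \setminus \{0,1,\infty\}$ goes back to Ihara
and Anderson (\cite{Ihara}, \cite{Anderson}), and that the Galois action
for maximally degenerate curves was studied by Ihara-Nakamura
(\cite{IN}).
The product of Gauss sums in (\ref{Ratio}) below is an analogue of the
product of Gamma values in Jimbo's formula for the sixth Painlev\'e
equation (\cite{Jimbo}).
Testing relations between Gauss sums against odd Dirichlet characters is
classical (see \cite{KO}).

\section{Admissible coverings}
\label{SectionAdmissible}

In this section, we recall the description of the tame coverings of a
degenerating curve. Until the end of \S \ref{SectionProof}, $X$ is a
maximally degenerate curve over a local field $K$.

\subsection{The dual graph}

A finite separable extension of $K$ does not change the notion of
arithmeticity. So we may assume that the stable model is defined over
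$\O_K$, and that the components of its special fiber and the special
points on their normalizations are defined over $\F_q$.

The dual graph has a {\em vertex} for each component, an {\em edge} for
each node, and a {\em leg} for each marked point.
We call the three special points on the normalization of the component
$v$ the {\em branches} at $v$, and denote their complement by $U_v$.
Thus $U_v \cong \P^1_{\F_q} \setminus \{0,1,\infty\}$.
We put $\overline{U}_v := U_v \otimes \Fq$.

For a node $e$ with branches $b,b'$, write the completed local ring of
the model as $\O_K[[w_b,w_{b'}]]/(w_b w_{b'} - t_e)$, and choose a
compatible system of roots $t_e^{1/n} \in K^{\sep}$ for $p \nmid n$.
At a branch $b$ belonging to a leg, choose any formal parameter $w_b$
over $\F_q$.
We put $I := \varprojlim_{p \nmid n} \mu_n(\Fq)$.
For a tame covering or a tame lisse sheaf $Y$ on $\overline{U}_v$ and a
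branch $b$ at $v$, let $Y_b$ denote the fiber of $Y$ over the field
$\bigcup_{p \nmid n} \Fq((w_b^{1/n}))$. The group $I$ acts on $Y_b$, and
we call this action the {\em local monodromy} at $b$.
If $Y$ is defined over a finite field, the Frobenius element of that
field also acts on $Y_b$.

\subsection{Gluing data}

A {\em gluing datum} $(Y_v,\iota_e)$ consists of a tame finite \'etale
covering $Y_v$ of $\overline{U}_v$ for each vertex $v$, and of a
bijection
$$ \iota_e \colon (Y_v)_b \to (Y_{v'})_{b'}, \qquad
   \iota_e \circ \gamma = \gamma^{-1} \circ \iota_e
   \quad (\gamma \in I) $$
for each edge $e$, where $b$ at $v$ and $b'$ at $v'$ are the two branches
of $e$, taken in a fixed order.
The following is the standard theory of admissible coverings
(\cite{Mochizuki}, \S 3, \cite{Saidi}, \cite{Wewers}, and for the Galois
action see also \cite{IN}).

\begin{prop}
\label{PropAdmissible}
There is a quotient $\Pi^{\rm adm}$ of $\Pi$, stable under the outer
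action of $G_K$, such that the corresponding coverings of
$X_{K^{\sep}}$, called admissible, form a category equivalent to the
category of gluing data. Moreover, the following hold.
\begin{enumerate}
\item A Galois \'etale covering of degree prime to $p$ of a connected
admissible covering is admissible.
\item Let $\sigma \in G_K$ have image $\bar\sigma \in \Gal(\Fq/\F_q)$, and
put $\kappa_e(\sigma) := (\sigma(t_e^{1/n})/t_e^{1/n})_n \in I$.
If $Y$ has gluing datum $(Y_v,\iota_e)$, then $\sigma^* Y$ has gluing
datum
$(\bar\sigma^* Y_v,\ \bar\sigma^* \iota_e \circ \kappa_e(\sigma)^{\pm 1})$.
\end{enumerate}
\end{prop}

The sign in (2) depends on conventions and plays no role below.

We call a representation of $\Pi$ {\em admissible} if it factors through
$\Pi^{\rm adm}$.
Over a finite coefficient ring, admissible representations are
equivalent to gluing data $(L_v,\iota_e)$ with $L_v$ tame lisse sheaves
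and $\iota_e$ linear.
By passing to the limit, we also have a fully faithful functor from
admissible $\Ql$-representations to gluing data with coefficients in
$\Ql$.

\begin{lem}
\label{LemmaLiftAdmissible}
If $\rb$ is admissible, then so are all of its lifts and all of its
deformations to finite local rings.
\end{lem}

\begin{proof}
It suffices to treat a deformation $\rho$ to a finite local ring.
The group $\rho(\ker \rb)$ is an $\ell$-group, so Proposition
\ref{PropAdmissible} (1) applies to the covering defined by
$\ker \rho$.
\end{proof}

\subsection{Generic local systems}
\label{SubsectionGeneric}

The tame fundamental group of $\overline{U}_v$ is topologically generated
by elements $\gamma_0,\gamma_1,\gamma_\infty$ with
$\gamma_0\gamma_1\gamma_\infty = 1$, which are images of one topological
generator of $I$ at the three branches.
They come from the specialization map from the free profinite group on
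$\gamma_0,\gamma_1$. This map is surjective, and it induces isomorphisms
on the maximal pro-$\ell$ quotients of corresponding open subgroups
(\cite{SGA1}, XIII, \S 2).

Let $A$ be a local ring, and $g_0,g_1,g_\infty \in \GL_2(A)$ matrices with
$g_0 g_1 g_\infty = 1$. We call this triple {\em generic} if the three
characteristic polynomials have roots
$\{\lambda_1,\lambda_2\}$, $\{\mu_1,\mu_2\}$, $\{\nu_1,\nu_2\}$ in $A$ such
that
$$ \lambda_1 - \lambda_2, \quad \mu_1 - \mu_2, \quad \nu_1 - \nu_2, \quad
   \lambda_i \mu_j \nu_k - 1 \qquad (i,j,k \in \{1,2\}) $$
are all units.
A tame rank two sheaf on $\overline{U}_v$ is called generic if the images
of $\gamma_0,\gamma_1,\gamma_\infty$ form a generic triple.
An admissible rank two representation of $\Pi$ is called generic if all
the sheaves $L_v$ in its gluing datum are generic.
By Lemma \ref{LemmaLiftAdmissible}, every lift of a generic $\rb$ is
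generic.

\section{Some lemmas}
\label{SectionLemmas}

We collect here four elementary facts. The first is the classical
rigidity of the hypergeometric equation.

\begin{lem}
\label{LemmaRigid}
The reduction of a generic triple is absolutely irreducible, and in a
suitable basis of $A^2$ we have
$$ g_0 = \begin{pmatrix} \lambda_1 & 1 \\ 0 & \lambda_2 \end{pmatrix},
   \quad
   g_1 = \begin{pmatrix} \mu_1 & 0 \\ h & \mu_2 \end{pmatrix},
   \quad
   h = \nu_1^{-1} + \nu_2^{-1} - \lambda_1\mu_1 - \lambda_2\mu_2. $$
\end{lem}

\begin{proof}
A common eigenvector over an extension of the residue field would give
$\lambda_i\mu_j\nu_k = 1$ in that field for some $i,j,k$. This proves the
first assertion.
Let $e_1$ generate the $\lambda_1$-eigenline of $g_0$, and let $e_2$
generate the $\mu_2$-eigenline of $g_1$.
By irreducibility of the reduction, $e_1,e_2$ form a basis and the upper
right entry of $g_0$ is a unit. We make this entry $1$ by scaling $e_1$.
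The value of $h$ follows from
${\rm tr}(g_0g_1) = {\rm tr}(g_\infty^{-1})$.
\end{proof}

Next, we fix notation for Gauss sums.
Let $T := \Z_{(p)}/\Z$ be the prime-to-$p$ part of $\Q/\Z$, and let
$\Gamma := {\rm Aut}(T) = \prod_{r \neq p} \Z_r^\times$, with its Haar
measure of total mass one.
Fix an injective homomorphism $\tau \colon \Fq^\times \to \Ql^\times$.
For a power $Q$ of $q$ and $x \in T$ with $(Q-1)x = 0$, we have the
character $\chi_x := \tau^{(Q-1)\tilde{x}}$ of $\F_Q^\times$, where
$\tilde{x} \in \Q$ represents $x$.
For $x \neq 0$, we put
$$ G(x) := Q^{-1/2} \sum_{a \in \F_Q^\times}
   \chi_x(a)\, \zeta_p^{{\rm Tr}_{\F_Q/\F_p}(a)}. $$
We write $\alpha \sim \beta$ if $\alpha/\beta$ is a root of unity.
Thus $G(-x) \sim G(x)^{-1}$.
For nonzero $x \in T$, let $\langle x \rangle \in (0,1)$ be its
representative, and put
$$ B(x) := \langle x \rangle - \frac12, \qquad
   s(x) := \frac{1}{f} \sum_{i=0}^{f-1} B(p^i x), $$
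where $f$ is any positive integer with $p^f x = x$.
Both $B$ and $s$ are odd functions.

\begin{lem}
\label{LemmaStickelberger}
Let $x_j \in T$ be finitely many nonzero elements killed by $Q-1$, and let
$n_j \in \Z$. Then $\prod_j G(x_j)^{n_j} \sim 1$ if and only if
$\sum_j n_j\, s(u x_j) = 0$ for all $u \in \Gamma$.
\end{lem}

\begin{proof}
Each $G(x)$ is an algebraic number of absolute value one at all places
not dividing $p$.
By Stickelberger's theorem (\cite{Washington}, \S 6.2), for each valuation
${\rm ord}$ above $p$ with ${\rm ord}(Q) = 1$, there is $u \in \Gamma$ such
that ${\rm ord}\, G(x) = -s(ux)$ for all nonzero $x$ killed by $Q-1$.
By Galois conjugation, every $u$ occurs.
The assertion now follows from Kronecker's theorem.
\end{proof}

The next lemma allows us to ignore the $\ell$-primary part of $x$, which
we cannot control in a lift.

\begin{lem}
\label{LemmaFourier}
Let $N$ be prime to $p\ell$, and let $\psi$ be a primitive Dirichlet
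character modulo $N$ with
$\psi(-1) = -1$, $\psi(p) = 1$, $\psi(\ell) = -1$.
There is a complex number $\beta \neq 0$ such that
$$ \int_\Gamma \psi(u)\, s(ux)\, du \ \in\
   \Q^\times \cdot \psi(k)^{-1} \beta $$
for all $x = k/N + \delta$ with $k$ prime to $N$ and
$\delta \in \Z[1/\ell]/\Z$.
\end{lem}

\begin{proof}
We put $\beta := \int_\Gamma \psi(u) B(u/N)\, du = B_{1,\psi}/\varphi(N)$.
Since $\psi$ is odd and primitive, the generalized Bernoulli number
$B_{1,\psi}$ is a nonzero multiple of $L(1,\bar\psi)$, so it is not zero
(\cite{Washington}, Chapter 4).

As $\psi(p) = 1$, we may replace $s$ by $B$ in the integral.
For $\delta = 0$, the integral is $\psi(k)^{-1}\beta$.
Suppose that $\delta$ has order $\ell^n$ with $n \geq 1$, and integrate
first over the factor $\Z_\ell^\times$ of $\Gamma$.
This factor fixes $y := uk/N$ and permutes transitively the elements of
order $\ell^n$. By the distribution relation
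$\sum_{\ell^n \delta' = 0} B(y+\delta') = B(\ell^n y)$, the average of
$B(y + \delta')$ over the elements $\delta'$ of order $\ell^n$ is
$$ \frac{B(\ell^n y) - B(\ell^{n-1} y)}{\varphi(\ell^n)}. $$
Since $\psi(\ell) = -1$, the whole integral is equal to
$2(-1)^n \varphi(\ell^n)^{-1} \psi(k)^{-1} \beta$.
\end{proof}

\begin{lem}
\label{LemmaCharacter}
Let $r > \max\{p,\ell,3\}$ be a prime number. There is a primitive
Dirichlet character $\psi$, whose conductor $N$ has no prime factor
$\leq r$, such that $\psi(-1) = -1$, $\psi(p) = 1$, $\psi(\ell) = -1$,
$\psi(k) = \pm 1$ for $0 < |k| < r$, and $\psi(r)$ is not real.
\end{lem}

\begin{proof}
By the Chebotarev density theorem for
$\Q(\sqrt{-1},\sqrt{p},\sqrt{\ell})$, there is a prime $N_2 > r$ modulo
which $p$ is a square, while $-1$ and $\ell$ are not.
Distinct prime numbers are independent modulo cubes in
$\Q(\mu_3)^\times$. Hence, by Kummer theory and the same theorem, there is
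a prime $N_3 > N_2$ with $N_3 \equiv 1 \pmod 3$ modulo which all primes
less than $r$ are cubes, while $r$ is not.
We take for $\psi$ the product of the quadratic character modulo $N_2$ and
a character of order three modulo $N_3$.
\end{proof}

\section{A construction using hypergeometric sheaves}
\label{SectionConstruction}

In this section, we compute the Frobenius action at the branches, and
then construct the residual representations used in Theorem
\ref{MainTheorem}.

For $x \in T$ killed by $Q-1$, let $\L_x$ be the Kummer sheaf on
${\mathbb G}_m$ over $\F_Q$ with trace function $\chi_x$, and let
$\L_x(h)$ be its pullback by an invertible function $h$.
We say that a line in the fiber $L_b$ of a tame $\Ql$-sheaf $L$ has
{\em exponent} $x$ if $I$ acts on it as on the fiber of $\L_x(w_b)$.
A rank two sheaf on $\overline{U}_v$ with finite local monodromy has two
exponents at each branch, and the sum of all six is zero.

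\begin{prop}
\label{PropHypergeometric}
Let $x_1 \neq x_2$, $y_1 \neq y_2$, $z_1 \neq z_2$ be six elements of $T$
with sum zero, all killed by $Q-1$, such that $x_i + y_j + z_k \neq 0$ for
all $i,j,k$.
Up to isomorphism, there is a unique tame rank two $\Ql$-sheaf $L$ on
$\P^1_{\Fq} \setminus \{0,1,\infty\}$ with exponents $x_i$ at $0$, $y_j$ at
$1$, and $z_k$ at $\infty$. It descends to $\F_Q$, and the following hold
for every descent.
\begin{enumerate}
\item If $\alpha_i$ is the eigenvalue of the geometric Frobenius element on
the line of exponent $x_i$ in $L_0$, then
\begin{equation}
\label{Ratio}
  \frac{\alpha_1}{\alpha_2} \ \sim\
  G(x_1-x_2)^{-2} \prod_{j,k} G(x_1+y_j+z_k).
\end{equation}
\item The determinants of the Frobenius element on $L_0$, $L_1$,
$L_\infty$ agree up to roots of unity.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{LemmaRigid}, $L$ is unique and irreducible if it exists.
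Hence two descents differ by a twist by a character of $\Gal(\Fq/\F_Q)$,
and it suffices to prove (1) for one of them.
A change of formal parameter multiplies $\alpha_i$ by a root of unity.
The assertion (2) holds because $\det L$ is a twist of a tensor product of
Kummer sheaves by a character of $\Gal(\Fq/\F_Q)$.

We construct $L$ by Euler's integral (cf.\ \cite{Katz}). We put
$$ a := -(x_1+y_2+z_2), \quad b := x_1+y_2+z_1, \quad
   c := -(x_1+y_1+z_1). $$
Then $a,b,c$ are nonzero, and so are
\begin{gather*}
  a+c = x_2-x_1, \qquad b+c = y_2-y_1, \qquad a+b = z_1-z_2, \\
  a+b+c = -(x_1+y_1+z_2).
\end{gather*}
Let $f$ be the projection $(u,z) \mapsto z$ from the surface over $\F_Q$
defined by $z \neq 0,1$ and $u \neq 0,1,z$. We put
$$ {\mathcal K} := \L_a(u) \otimes \L_b(1-u) \otimes \L_c(z-u),
   \qquad H := R^1 f_! {\mathcal K}. $$
The sheaf ${\mathcal K}$ is tame along four disjoint sections of a
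$\P^1$-bundle and is nonconstant on the fibers. Hence $H$ is lisse of rank
two.

We compute $H$ near $z = 0$ by nearby cycles, after blowing up the point
$u = z = 0$. The fiber over $z=0$ becomes the union of a line with
coordinate $u$ and a line with coordinate $w = u/z$, and the four sections
are again disjoint.
The nearby cycles of the extension by zero of ${\mathcal K}$ vanish on these
sections by tameness (\cite{SGA7}, XIII, 2.1.11).
At the node, ${\mathcal K}$ is the tensor product of $\L_{a+c}(u)$ and a
lisse sheaf, so the stalk of the nearby cycles is the cohomology of $I$
with coefficients in a nontrivial character, which is zero
(cf.\ \cite{SGA7}, I, 3.3).
On the remaining parts of the two lines, the nearby cycles are
$$ \L_c(-1) \otimes \L_{a+c}(u) \otimes \L_b(1-u), \qquad
   \L_{a+c}(z) \otimes \L_a(w) \otimes \L_c(1-w), $$
where the first factors are characters of the Galois group of
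$\F_Q((z))$.
Therefore $H$ is tame at $0$ with exponents $0$ and $a+c$.
Up to roots of unity, the Frobenius eigenvalues on the corresponding lines
are the Jacobi sums
$$ \alpha_1 \sim Q^{1/2}\, \frac{G(a+c)\,G(b)}{G(a+b+c)}, \qquad
   \alpha_2 \sim Q^{1/2}\, \frac{G(a)\,G(c)}{G(a+c)}. $$

After the substitutions $(u,z) \mapsto (1-u,1-z)$ and
$(u,z) \mapsto (1/u,1/z)$, the same computation shows that $H$ is tame with
exponents $0,\ b+c$ at $1$, and with exponents $-c,\ -a-b-c$ at $\infty$.
Hence $L := H \otimes \L_{x_1}(z) \otimes \L_{y_1}(1-z)$ has the required
exponents. We obtain (\ref{Ratio}) by inserting the values of $a,b,c$ and
using $G(-x) \sim G(x)^{-1}$.
\end{proof}

Now let $N$ be a positive integer prime to $p\ell$.
Suppose that an integer $m_e$ is given for each edge and each leg $e$ of the
dual graph, and write $m_b := m_e$ when the branch $b$ belongs to $e$.
Assume that, for the three branches $b_1,b_2,b_3$ at each vertex,
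\begin{equation}
\label{TypeCondition}
  2m_{b_i} \not\equiv 0, \qquad
  m_{b_1} \pm m_{b_2} \pm m_{b_3} \not\equiv 0 \pmod N
\end{equation}
for all $i$ and all signs.
By Proposition \ref{PropHypergeometric}, there is a sheaf on each
$\overline{U}_v$ with exponents $\pm m_b/N$ at the branch $b$.
We choose a lattice in it and reduce modulo the maximal ideal.
Since $N$ is prime to $\ell$, the reduction is generic.
At the two branches of a node, $I$ acts by the same pair of distinct,
mutually inverse characters. So we can choose linear maps $\iota_e$ which
make the reductions into a gluing datum.

The result is an admissible generic representation
$\rb \colon \Pi \to \GL_2(\F)$ over a finite field $\F \subset \Fl$
containing the $N$-th roots of unity.
We say that $\rb$ is {\em of type} $(N,m)$.
It is absolutely irreducible by Lemma \ref{LemmaRigid}.
If a lift of $\rb$ has finite local monodromy at $b$, its two exponents
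there lie in the two cosets
\begin{equation}
\label{Cosets}
  \pm\, m_b/N + \Z[1/\ell]/\Z,
\end{equation}
one in each.

Finally, we describe the universal deformation ring $R$ of $\rb$ over the
ring of Witt vectors $W := W(\F)$.
Let $P$ be the abelian group with generators $[b,+]$, $[b,-]$ for each
branch $b$, and with the following relations: $[b,\pm] + [b',\mp] = 0$ if
$b,b'$ are the two branches of a node, and the sum of the six generators at
each vertex is zero.
For a deformation of $\rb$ to a finite local $W$-algebra $A$, the
eigenvalues of $\gamma_0,\gamma_1,\gamma_\infty$ at all vertices, divided by
their Teichm\"uller parts, define a homomorphism
$P \to 1 + {\mathfrak m}_A$. This gives a homomorphism
$$ \Lambda := W[[P \otimes \Z_\ell]] \longrightarrow R. $$

\begin{prop}
\label{PropSmooth}
The ring $R$ is a ring of formal power series in finitely many variables
over $\Lambda$. In particular, $\rb$ has a lift over $W$. The lifts with
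finite local monodromy at all branches are Zariski dense in
${\mathcal S}_{\rb}$.
\end{prop}

\begin{proof}
We show that $\Lambda \to R$ is formally smooth.
Let $A' \to A$ be a surjection of finite local $W$-algebras with residue
field $\F$. Suppose we are given a deformation of $\rb$ to $A$ and a lift to
$A'$ of its homomorphism $P \to 1 + {\mathfrak m}_A$.
By Lemma \ref{LemmaLiftAdmissible}, the deformation has a gluing datum.
At each vertex, we put the matrices in the form of Lemma \ref{LemmaRigid},
and lift them by the same formulas with the prescribed eigenvalues in $A'$.
The relation at the vertex ensures that $g_\infty := (g_0g_1)^{-1}$ has the
prescribed determinant as well as the prescribed trace.
Since the kernel of $\GL_2(A') \to \GL_2(\F)$ is an $\ell$-group, the
resulting representation of the free profinite group factors through the
tame fundamental group (\S \ref{SubsectionGeneric}).
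Each $\iota_e$ is a pair of isomorphisms between free modules of rank one,
namely the eigenlines, so it also lifts. This proves the first assertion.

The points of ${\mathcal S}_{\rb}$ lying over the characters of finite order
of $P \otimes \Z_\ell$ have finite local monodromy.
If a power series over $\Lambda$ vanishes at all these points, its
coefficients are killed by all characters of finite order. They are then
zero because $\Lambda = \varprojlim_n W[P/\ell^n P]$.
The same holds after a finite extension of $W$, and the density follows.
\end{proof}

\section{A criterion for arithmeticity}
\label{SectionCriterion}

Let $\rho \colon \Pi \to \GL_2(\Ql)$ be admissible and generic, with gluing
datum $(L_v,\iota_e)$.
Suppose for the moment that all its local monodromies are finite.
Let $b$ be a branch at $v$ with exponents $x,x'$, and let $y_1,y_2$ and
$z_1,z_2$ be the exponents at the other two branches at $v$.
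We define a function on $\Gamma$ by
$$ S_{b,x}(u) := \sum_{j,k} s\big(u(x+y_j+z_k)\big)
   - 2\, s\big(u(x-x')\big). $$
If $b,b'$ are the two branches of a node $e$, the map $\iota_e$ sends the
line of exponent $x$ to the line of exponent $-x$.

\begin{prop}
\label{PropCriterion}
An admissible generic representation $\rho \colon \Pi \to \GL_2(\Ql)$ is
arithmetic if and only if the following two conditions hold.
\begin{enumerate}
\item The local monodromy is finite at every branch.
\item For every node with branches $b,b'$ and every exponent $x$ at $b$, we
have $S_{b,x} = S_{b',-x}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\rho$ is arithmetic, it is fixed by a positive power of a Frobenius
element of $G_K$. By Proposition \ref{PropAdmissible} (2), each $L_v$ is
then fixed by a positive power of the Frobenius element of $\F_q$.
As in Grothendieck's monodromy theorem, the eigenvalues of each local
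monodromy are permuted by a $q^n$-th power map with $n>0$, so they are roots
of unity. Since they are distinct, (1) holds.
Hence we may assume (1) for the rest of the proof.

Choose $n$ prime to $p$ which kills all exponents, and a finite separable
extension $K'/K$ containing the $n$-th roots of unity and all $t_e^{1/n}$.
Let $\F_Q$ be its residue field.
By Proposition \ref{PropHypergeometric}, each $L_v$ descends to $\F_Q$.
Let $F_b$ be the action of the geometric Frobenius element of $\F_Q$ on the
fiber at $b$. By Proposition \ref{PropHypergeometric} (2), we may twist the
descents so that every $\det F_b$ is a root of unity.

Let $\sigma \in G_{K'}$ be an element whose image in $\Gal(\Fq/\F_Q)$ is an
integral power of the Frobenius element.
The elements $\kappa_e(\sigma)$ act trivially on all fibers.
We identify $\bar\sigma^* L_v$ with $L_v$ by the descent. By Proposition
\ref{PropAdmissible} (2), the gluing datum of $\sigma^*\rho$ is then
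\begin{equation}
\label{TwistedDatum}
  \big( L_v,\ F_{b'}^{\,j} \circ \iota_e \circ F_b^{-j} \big),
\end{equation}
where $j \in \Z$ is, up to sign, the degree of $\bar\sigma$.
For a node $e$, let $x_1,x_2$ be the exponents at $b$ in either order.
Let $\alpha_i$ be the eigenvalue of $F_b$ on the line of exponent $x_i$, and
$\alpha'_i$ the eigenvalue of $F_{b'}$ on the line of exponent $-x_i$.
The map in (\ref{TwistedDatum}) is obtained from $\iota_e$ by multiplication
by $(\alpha'_i/\alpha_i)^j$ on the $i$-th line.
By (\ref{Ratio}) and Lemma \ref{LemmaStickelberger}, the condition (2) is
equivalent to
\begin{equation}
\label{Matching}
  \alpha_1/\alpha_2 \sim \alpha'_1/\alpha'_2 \quad \text{at every node.}
\end{equation}

Suppose that $\rho$ is arithmetic. Then (\ref{TwistedDatum}) is isomorphic to
$(L_v,\iota_e)$ for some $j \neq 0$. Each $L_v$ is irreducible, so the
isomorphism is given by one scalar for each vertex.
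Therefore $(\alpha'_1/\alpha_1)^j = (\alpha'_2/\alpha_2)^j$, which gives
(\ref{Matching}).

Conversely, suppose that (\ref{Matching}) holds.
Since $\alpha_1\alpha_2 \sim \alpha'_1\alpha'_2 \sim 1$, every
$\alpha'_i/\alpha_i$ is a root of unity.
So there is $h \geq 1$ such that $\sigma^*\rho \cong \rho$ whenever $h$
divides $j$. These elements $\sigma$ are dense in an open subgroup of $G_K$.
The stabilizer of $\rho$ in $G_K$ is closed, because the irreducible
representation $\rho$ is determined by its character.
Hence the stabilizer is open, and $\rho$ is arithmetic.
\end{proof}

\begin{rem}
The conditions of Proposition \ref{PropCriterion} involve only $p$, the dual
graph, and the exponents. They do not depend on the characteristic of $K$,
on the parameters $t_e$, or on the maps $\iota_e$.
\end{rem}

\section{Proof of Theorem \ref{MainTheorem}}
\label{SectionProof}

We begin with the first part.
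Let $r > \max\{p,\ell,3\}$ be a prime, and take $\psi$ and $N$ as in Lemma
\ref{LemmaCharacter}.

We choose an edge $e$, with branches $b$ at $v$ and $b'$ at $v'$, and an edge
or a leg $f \neq e$ incident to $v$, so that one of the following holds.
\begin{enumerate}
\item[(A)] We have $v \neq v'$, and $f$ is not incident to $v'$.
\item[(B)] The dual graph consists of two vertices joined by three edges, or
of one vertex with a loop and a leg.
\end{enumerate}
This is possible. Indeed, if there is only one vertex, we are in case (B).
Otherwise, we take for $e$ any edge which is not a loop. If no $f$ satisfies
(A), all three branches at $v$ belong to edges ending at $v'$, and we are
again in case (B).

We attach the integer $1$ to all edges and legs other than $f$, and put
$$ m_f := \begin{cases}
   r-2 & \text{if $f$ is not a loop,} \\
   (r-1)/2 & \text{if $f$ is a loop.} \end{cases} $$
The integers occurring in (\ref{TypeCondition}) are nonzero and have no prime
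factor greater than $r$. So they are prime to $N$, and (\ref{TypeCondition})
holds.

\begin{prop}
\label{MainProp}
For this choice of $(N,m)$, a representation $\rb$ of type $(N,m)$ has no
arithmetic lift.
\end{prop}

\begin{proof}
Suppose that $\rho$ is an arithmetic lift. It is admissible and generic, so
it satisfies the two conditions of Proposition \ref{PropCriterion}.
Let us say that an element of $k/N + \Z[1/\ell]/\Z$ has {\em numerator} $k$.
By (\ref{Cosets}), there is an exponent $x$ at $b$ with numerator $1$.

The function $S_{b,x}$ is a linear combination, with nonzero integer
coefficients, of five functions $u \mapsto s(u\xi)$.
By (\ref{Cosets}), the numerators of the five elements $\xi$ are
$$ \begin{array}{ll}
   r,\ \ 4-r,\ \ r-2,\ \ 2-r,\ \ 2 & \text{if $f$ is not a loop,} \\
   r,\ \ 1,\ \ 1,\ \ 2-r,\ \ 2 & \text{if $f$ is a loop.}
   \end{array} $$
In both cases, $\psi$ takes a non-real value at the first numerator and the
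values $\pm 1$ at the other four. By Lemma \ref{LemmaFourier}, we have
\begin{equation}
\label{NotReal}
  \beta^{-1} \int_\Gamma \psi(u)\, S_{b,x}(u)\, du \ \notin\ {\mathbb R}.
\end{equation}

In case (A), the five numerators for $S_{b',-x}$ are $-3,-1,-1,1,-2$.
By Lemma \ref{LemmaFourier}, the number
$\beta^{-1} \int_\Gamma \psi(u)\, S_{b',-x}(u)\, du$ is rational.
Together with (\ref{NotReal}), this contradicts $S_{b,x} = S_{b',-x}$.

In case (B), the exponents in the definition of $S_{b',-x}$ are the negatives
of those in the definition of $S_{b,x}$.
This is clear for two vertices joined by three edges.
For one vertex, the exponents are $\{x,x'\}$ at $b$ and $\{-x,-x'\}$ at $b'$.
The two exponents at the leg then have sum zero, and the claim follows.
Since $s$ is odd, we have $S_{b',-x} = -S_{b,x}$.
Therefore $S_{b,x} = 0$, which contradicts (\ref{NotReal}).
\end{proof}

The set ${\mathcal S}_{\rb}$ is nonempty by Proposition \ref{PropSmooth}.
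The local monodromy of $\rb$ at $b$ has order $N > r$, so we obtain infinitely
many $\rb$ by varying $r$. This proves the first part of Theorem
\ref{MainTheorem}.

For the second part, assume that $\ell$ is odd, and choose $j \geq 1$ with
$p^j \equiv -1 \pmod \ell$.
For an odd integer $k \geq 1$ prime to $\ell$, let $N$ be the prime-to-$\ell$
part of $p^{jk}+1$.
The power of $\ell$ dividing $p^{jk}+1$ does not depend on $k$, so $N$ tends to
infinity with $k$.
For $N \geq 4$, the condition (\ref{TypeCondition}) holds with all $m_e = 1$.
Let $\rb$ be of type $(N,m)$.

For every $n \geq 1$, we have $p^{jk\ell^{n-1}} \equiv -1 \pmod{N\ell^n}$.
Since $s$ is odd and $s(p\xi) = s(\xi)$, it follows that $s(\xi) = 0$ for every
nonzero $\xi$ killed by $N\ell^n$.
Hence, by (\ref{Cosets}), all the functions $S_{b,x}$ vanish for every lift of
$\rb$ with finite local monodromy.
These lifts are arithmetic by Proposition \ref{PropCriterion}, and they are
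Zariski dense by Proposition \ref{PropSmooth}.
This finishes the proof of Theorem \ref{MainTheorem}.

\begin{rem}
For $p = 2$ and $\ell = 3$, we may take $r = 5$ and $N = 7 \cdot 307$.
Thus, on $\P^1 \setminus \{0,2,1,\infty\}$ over $\Q_2$, we obtain a rank two
$\overline{\F}_3$-local system without arithmetic lift whose local monodromy has
eigenvalues $\zeta^{\pm 3}$ at one puncture and $\zeta^{\pm 1}$ at the other
three, where $\zeta$ has order $2149$.
\end{rem}

\begin{rem}
Our method needs the sheaves on the components to be rigid. It does not decide
for which $\rb$ density holds in higher rank or for other types of bad
reduction.
Note also that Theorem \ref{MainTheorem} (1) concerns a fixed residual
representation, as in \cite{EK}. It does not assert that arithmetic points fail
to be dense in the whole character variety.
\end{rem}

\section{Some consequences}
\label{SectionConsequence}

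\subsection{Curves over number fields}

One place of maximal degeneration is enough to give a negative answer to
Question \ref{DensityQuestion} for a curve over a number field.
We say an irreducible local system on a curve over $\overline{\Q}$ is
{\em of geometric origin} if, on a dense open subset, it is a subquotient of
$R^i g_* \Ql$ for a proper smooth morphism $g$.

\begin{prop}
\label{PropNumberField}
Let $X$ be a smooth geometrically connected curve over a number field $k$ which
is maximally degenerate at a finite place not dividing $\ell$.
Then infinitely many irreducible rank two $\Fl$-local systems on
$X_{\overline{\Q}}$ lift to characteristic zero, but have no arithmetic lift and
no lift of geometric origin.

This applies to $\P^1_{\Q} \setminus \{0,t,1,\infty\}$ for all
$t \in \Q \setminus \{0,1\}$ if $\ell$ is odd, and for all
$t \in \Q \setminus \{0,1,-1,2,1/2\}$ if $\ell = 2$.
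\end{prop}

\begin{proof}
Let $K$ be the completion of $k$ at the given place.
In characteristic zero, the geometric fundamental groups of $X$ and $X_K$ are
the same. A representation with finite orbit under $G_k$ has finite orbit under
$G_K$.
A local system of geometric origin is arithmetic, because $g$ is defined over a
finite extension $k'$ of $k$ and $G_{k'}$ permutes the finitely many irreducible
subquotients of $R^i g_* \Ql$.
So the first assertion follows from Theorem \ref{MainTheorem} (1).

Write $t = a/c$ in lowest terms. The curve $\P^1 \setminus \{0,t,1,\infty\}$ is
maximally degenerate at every prime dividing $ac(c-a)$.
This integer is even. Since $a$, $c$, $c-a$ are pairwise coprime, it has an odd
prime factor unless $t \in \{-1,2,1/2\}$.
\end{proof}

\subsection{Deformation rings of arithmetic fundamental groups}

Over a finite field, de Jong obtains lifts to characteristic zero by proving that
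deformation rings of $\pi_1(X)$ are flat over $\Z_\ell$
(\cite{deJong}, Theorem 3.5, \cite{Gaitsgory}).
Over a local field, flatness fails, and no finite extension of the base restores
it.

\begin{prop}
\label{PropDeformationRing}
Let $\rb \colon \Pi \to \GL_2(\F)$ be as in Proposition \ref{MainProp}.
\begin{enumerate}
\item For each $n \geq 1$, there are a finite separable extension $K_n/K$ and a
representation $\pi_1(X_{K_n}) \to \GL_2(W/\ell^n)$ whose restriction to $\Pi$ is
a deformation of $\rb$.
\item For every finite separable extension $K'/K$ and every extension of $\rb$ to
$\pi_1(X_{K'})$, the universal deformation ring of this extension is killed by a
power of $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{PropSmooth}, $\rb$ has a deformation to $W/\ell^n$.
The corresponding locally constant sheaf with finite stalks descends to a finite
separable extension of $K$. This proves (1).

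Since $\ell \neq p$, each open subgroup of $\pi_1(X_{K'})$ has only finitely many
continuous homomorphisms to $\Z/\ell$. Hence the ring $R'$ in (2) is a complete
noetherian local ring with finite residue field (\cite{Mazur}).
If $R'[1/\ell]$ were nonzero, a maximal ideal of it would give a point of $R'$
with values in the ring of integers of a finite extension of $\Q_\ell$.
Restricting the corresponding representation to $\Pi$, we would obtain an
arithmetic lift of $\rb$, contrary to Proposition \ref{MainProp}.
\end{proof}

\begin{thebibliography}{SGA7}

\bibitem[An]{Anderson} G. W. Anderson, {\it The hyperadelic gamma function},
  Invent. Math. {\bf 95} (1989), 63--131.
\bibitem[EK]{EK} H. Esnault, M. Kerz, {\it Density of arithmetic
  representations of function fields},
  \'Epijournal G\'eom. Alg\'ebrique {\bf 6} (2022), Article 5.
\bibitem[Ga]{Gaitsgory} D. Gaitsgory, {\it On de Jong's conjecture},
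  Israel J. Math. {\bf 157} (2007), 155--191.
\bibitem[Ih]{Ihara} Y. Ihara, {\it Profinite braid groups, Galois
  representations and complex multiplications},
  Ann. of Math. (2) {\bf 123} (1986), 43--106.
\bibitem[IN]{IN} Y. Ihara, H. Nakamura, {\it On deformation of maximally
  degenerate stable marked curves and Oda's problem},
  J. Reine Angew. Math. {\bf 487} (1997), 125--151.
\bibitem[Ji]{Jimbo} M. Jimbo, {\it Monodromy problem and the boundary
  condition for some Painlev\'e equations},
  Publ. Res. Inst. Math. Sci. {\bf 18} (1982), 1137--1161.
\bibitem[dJ]{deJong} A. J. de Jong, {\it A conjecture on arithmetic
  fundamental groups}, Israel J. Math. {\bf 121} (2001), 61--84.
\bibitem[Ka]{Katz} N. M. Katz, {\it Rigid local systems},
  Ann. of Math. Stud., 139, Princeton University Press, 1996.
\bibitem[KO]{KO} N. Koblitz, A. Ogus, {\it Algebraicity of some products of
  values of the $\Gamma$ function}, appendix to P. Deligne,
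  {\it Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales},
  Proc. Sympos. Pure Math., 33, Part 2, 343--346, Amer. Math. Soc., 1979.
\bibitem[La]{Lam} Y. H. J. Lam, {\it Motivic local systems on curves and
  Maeda's conjecture}, preprint, 2022.
\bibitem[LL]{LL} A. Landesman, D. Litt, {\it Canonical representations of
  surface groups}, Ann. of Math. (2) {\bf 199} (2024), 823--897.
\bibitem[Ma]{Mazur} B. Mazur, {\it Deforming Galois representations},
  in {\it Galois groups over $\Q$}, 385--437,
  Math. Sci. Res. Inst. Publ., 16, Springer, New York, 1989.
\bibitem[Mo]{Mochizuki} S. Mochizuki, {\it The geometry of the
  compactification of the Hurwitz scheme},
  Publ. Res. Inst. Math. Sci. {\bf 31} (1995), 355--441.
\bibitem[Sa]{Saidi} M. Sa\"{\i}di, {\it Rev\^etements mod\'er\'es et groupe
  fondamental de graphe de groupes},
  Compositio Math. {\bf 107} (1997), 319--338.
\bibitem[Wa]{Washington} L. C. Washington, {\it Introduction to cyclotomic
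  fields}, Second edition, Grad. Texts in Math., 83, Springer, New York, 1997.
\bibitem[We]{Wewers} S. Wewers, {\it Deformation of tame admissible covers of
  curves}, in {\it Aspects of Galois theory}, 239--282,
  London Math. Soc. Lecture Note Ser., 256, Cambridge University Press, 1999.
\bibitem[SGA1]{SGA1} {\it Rev\^etements \'etales et groupe fondamental},
  Lecture Notes in Math., 224, Springer, Berlin, 1971.
\bibitem[SGA7]{SGA7} {\it Groupes de monodromie en g\'eom\'etrie
  alg\'ebrique. I, II}, Lecture Notes in Math., 288, 340, Springer, Berlin,
  1972, 1973.
\end{thebibliography}
\end{document}
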